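\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{tabularx}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\PGL}{PGL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\begin{document}

\title{Largest intersections of a subspace with the inverse of a subspace in a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ and $B$ be $d$-dimensional $\F_q$-subspaces of a finite field, with $A^{-1}\not\subseteq B$. Csajb\'ok proved that $|A^{-1}\cap B|\le 2q^{d-1}-2$. For $d\ge4$, Mattarei obtained the bound $q^{d-1}+O_d(q^{d-3/2})$, which is stronger when $q$ is large compared with $d$. We classify, for all $q$ and all $d\ge 4$, the pairs with $|A^{-1}\cap B|>6(q^{d-2}-1)$. We also prove that every intersection of size at least $2|A|^{80/81}$ comes from a subfield. For $d\ge7$ and all but finitely many $(q,d)$, it follows that the maximum is attained only by pairs of hyperplanes of $\F_{q^{d+1}}$, up to scaling. We express this maximum by Kloosterman sums, and in closed form when $q=2$.
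\end{abstract}

\maketitle

\section{Introduction}

The additive subgroups of a field that are closed under inversion were determined by Goldstein, Guralnick, Small and Zelmanov \cite{GGSZ} and by Mattarei \cite{M07}. Kolomeec and Bykov \cite{KB} treated affine subspaces of finite fields. Part of the interest in these results comes from the use of inversion in block ciphers.

Csajb\'ok \cite{Cs} began the quantitative study. If inversion does not carry a $d$-dimensional $\F_q$-subspace $A$ into another such subspace $B$, how many elements of $A$ can it send into $B$? He proved the bound $2q^{d-1}-2$ and gave examples attaining it with $d\le3$. For $d\ge4$, Mattarei \cite{M15} used the Lang--Weil estimate to obtain $q^{d-1}+O_d(q^{d-3/2})$. This leaves open the value of the maximum and the shape of the extremal pairs. It also gives no information when $q$ is fixed and $d$ grows.

In this paper we show that large intersections arise from three explicit configurations. The classification holds for every $q$ and every $d\ge4$ above the threshold $6(q^{d-2}-1)$ (Theorem~\ref{thm:class}). For small $q$ we complement it with a structure theorem which also applies to affine subspaces (Theorem~\ref{thm:structure}). When $q\ge7$ or $d\ge200$, we deduce that the maximum is less than $q^{d-1}+2q^{(d+1)/2}$. If moreover $d\ge7$, we show that the extremal pairs are hyperplanes of $\F_{q^{d+1}}$ and give a formula for the maximum (Theorem~\ref{thm:max} and Corollary~\ref{cor:q2}). We also prove, with no condition on $q$, that Csajb\'ok's bound is never attained for $d\ge4$ (Corollary~\ref{cor:strict}). The cases in which we do not determine the maximum are listed in Remark~\ref{rem:left}.

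\section{Notation}

\noindent
\begin{tabularx}{\linewidth}{l X}
$q$ & a power of a prime $p$\\
$k$ & an algebraic closure of $\F_q$\\
$A,B$ & subspaces of $k$ of dimension $d$ over $\F_q$ (affine subspaces in Section~\ref{sec:large})\\
$A^{-1}$ & $\{1/x\mid x\in A,\ x\ne0\}$\\
$N$ & $q^d$\\
$h$ & $q^{d-2}-1$\\
$T,U$ & independent variables\\
$\psi$ & the character $x\mapsto \exp(2\pi i\Tr_{F/\F_p}(x)/p)$ of a finite field $F$\\
$\Kl(a)$ & the Kloosterman sum $\sum_{x\in F^*}\psi(x+a/x)$, a real number.
\end{tabularx}

\section{Pairs of subspaces}

For a pair $(A,B)$, put
\begin{align*}
X=\{x\in A\mid x\neq0,\ 1/x\in B\},\qquad n=n(A,B)=|X|=|A^{-1}\cap B|.
\end{align*}
The number $n$ is unchanged if we interchange $A$ and $B$. It is also unchanged if we \emph{scale} the pair, that is, replace it by $(\lambda^{-1}A,\lambda B)$ with $\lambda\in k^*$. Pairs related by these operations are \emph{equivalent}. When $n>0$, we can scale so that $1\in X$.

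We call a pair \emph{proper} if $A^{-1}\not\subseteq B$, and we write $M(q,d)$ for the maximum of $n(A,B)$ over the proper pairs of dimension $d$.

Recall \cite[Section 3.4]{LN} that
\begin{align*}
L_A(T)=\prod_{a\in A}(T-a)=\sum_{i=0}^d a_iT^{q^i},\qquad
L_B(T)=\prod_{b\in B}(T-b)=\sum_{i=0}^d b_iT^{q^i},
\end{align*}
with $a_d=b_d=1$ and $a_0b_0\ne0$.

\section{Known bounds}

The first theorem below is due to Csajb\'ok \cite{Cs} (see also \cite[Theorem 1]{M15}), and the second to Mattarei \cite[Theorem 2 and Corollary 3]{M15}.

\begin{theorem}\label{thm:cs}
We have $M(q,d)\le 2q^{d-1}-2$.
\end{theorem}

\begin{theorem}\label{thm:ma}
For $d\ge4$ there is a constant $C_d$ such that
\begin{align*}
M(q,d)\le q^{d-1}+(d-1)(d-2)q^{d-3/2}+C_d\,q^{d-2}.
\end{align*}
In particular, the inequality of Theorem~\ref{thm:cs} is strict if $q$ is sufficiently large with respect to $d$.
\end{theorem}

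We shall use two results on Kloosterman sums. Part a) is Weil's bound \cite[Theorem 5.45]{LN}, and part b) is due to Lachaud and Wolfmann \cite{LW}.

\begin{theorem}\label{thm:kl}
Let $F$ be a field with $Q$ elements.
\begin{enumerate}
\item[a)] For every $a\in F$, we have $|\Kl(a)|\le2\sqrt Q$.
\item[b)] If $Q\ge4$ is even, the values $\Kl(a)$ with $a\in F^*$ are all the integers in $[-2\sqrt Q,2\sqrt Q]$ that are congruent to $-1$ modulo $4$.
\end{enumerate}
\end{theorem}

\section{Main results}

Throughout this section $d\ge4$ and $q$ is arbitrary. We first describe the configurations that give large intersections.

\begin{definition}\label{def:standard}
A pair is \emph{standard} if it is equivalent to a pair of one of the following types.
\begin{enumerate}
\item[(I)] $A$ and $B$ are contained in $\F_{q^{d+1}}$.
\item[(II)] $A=\F_{q^d}$ and $\dim (B\cap\F_{q^d})\ge d-1$.
\item[(III)] $A$ and $B$ contain $\F_{q^{d-1}}$.
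\end{enumerate}
\end{definition}

An element $x\in X$ satisfies $L_A(x)=L_B(1/x)=0$. Eliminating $x^{q^d}$ between these equations is the basis of Mattarei's approach \cite{M15}. We also eliminate the lowest power of $x$, and we regard both resulting relations as quadratic equations for $x^{q^{d-1}}$.

\begin{definition}\label{def:P}
\begin{enumerate}
\item For $0\le i\le d-1$, put
\begin{align*}
a_i'=(a_{i+1}/a_0)^{1/q},\qquad b_i'=(b_{i+1}/b_0)^{1/q}.
\end{align*}
\item Put
\begin{align*}
s=\sum_{i=0}^{d-2}a_iT^{q^i},\qquad t=\sum_{i=0}^{d-2}b_iT^{-q^i},\qquad \alpha=a_{d-1},\qquad\beta=b_{d-1}.
\end{align*}
Define $s',t',\alpha',\beta'$ in the same way from the $a_i'$ and $b_i'$. Primes never denote derivatives. Note that $s,t,\alpha',\beta'$ are nonzero.
\item Put
\begin{align*}
P=(\alpha U+s)(\beta+tU)-U=p_2U^2+p_1U+p_0,
\end{align*}
so that $p_2=\alpha t$, $p_1=st+\alpha\beta-1$ and $p_0=\beta s$. Define $P'$ and $p_i'$ likewise.
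\item The resultant of $P$ and $P'$, viewed as quadratics in $U$, is
\begin{align*}
R=(p_2p_0'-p_0p_2')^2-(p_2p_1'-p_1p_2')(p_1p_0'-p_0p_1')\in k[T,T^{-1}].
\end{align*}
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:exponents}
For $i\ne j$, the integer $q^i-q^j$ determines $(i,j)$, since the largest power of $q$ dividing it is $q^{\min(i,j)}$. Hence its coefficient in $st$ is $a_ib_j$. The corresponding statements hold for $s't$, $st'$ and $s't'$.
\end{remark}

\begin{proposition}\label{prop:res}
If $R\ne0$, then $n\le 6h$.
\end{proposition}
\begin{proof}
Let $x\in k^*$ and $u=x^{q^{d-1}}$. If $x\in A$, then the equation $L_A(x)=0$ and its $q$-th root give
\begin{align}
s(x)+\alpha u&=-x^{q^d}, & s'(x)+\alpha' u&=-x^{1/q}.\label{eq:A}
\end{align}
If $1/x\in B$, then similarly
\begin{align}
t(x)+\beta/u&=-x^{-q^d}, & t'(x)+\beta'/u&=-x^{-1/q}.\label{eq:B}
\end{align}
For $x\in X$, multiplying these relations shows that $P$ and $P'$ vanish at $(T,U)=(x,u)$. Thus $R(x)=0$.

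Each of $st,s't,st',s't'$ has all its exponents in $[-h,h]$. By its defining formula, $R$ is a linear combination of products of at most three of them. So the exponents of $R$ lie in $[-3h,3h]$, and $R$ has at most $6h$ roots in $k^*$.
\end{proof}

\begin{definition}\label{def:sparse}
A pair is \emph{sparse} if at least one of the following holds:
\begin{enumerate}
\item[a)] $s't'=0$;
\item[b)] $a_{d-1}=b_{d-1}=0$;
\item[c)] $a_1=b_1=0$;
\item[d)] $a_i=b_i=0$ for $2\le i\le d-2$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:sparse}
A sparse pair with $1\in X$ and $n>6h$ is standard.
\end{proposition}
\begin{proof}
We consider the four conditions in order, assuming each time that the earlier ones fail.

a) By symmetry, suppose $s'=0$. Then $L_A=T^{q^d}+a_0T$, and $1\in A$ gives $A=\F_{q^d}$. Hence $n=|B\cap\F_{q^d}|-1$. Since $n>h$, the pair has type (II).

b) By \eqref{eq:A} and \eqref{eq:B}, $st-1$ vanishes on $X$. Since $s'\ne0$ and $a_{d-1}=0$, the polynomial $s$ is not a monomial. Thus $st\ne1$ and $n\le2h$, a contradiction.

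c) The Laurent polynomial
\begin{align*}
\Big(\sum_{i=2}^d a_iT^{q^{i-2}}\Big)\Big(\sum_{i=2}^d b_iT^{-q^{i-2}}\Big)-a_0b_0
\end{align*}
vanishes at $x^{q^2}$ for every $x\in X$. It is nonzero because its first factor is not a monomial. Again $n\le2h$, a contradiction.

d) For $x\in k^*$, write $x^{q^{d-1}}=wx$. Then
\begin{align}
\begin{split}
L_A(x)&=(a_0+a_{d-1}w)\,x+(a_1+w^q)\,x^q,\\
L_B(1/x)&=(b_0+b_{d-1}w^{-1})\,x^{-1}+(b_1+w^{-q})\,x^{-q}.
\end{split}\label{eq:four}
\end{align}
If $x\in X$, it follows that
\begin{align*}
(a_0+a_{d-1}w)(b_0+b_{d-1}w^{-1})=(a_1+w^q)(b_1+w^{-q}).
\end{align*}
Since $(a_1,b_1)\ne(0,0)$, this equation in $w$ is nontrivial and has at most $2q$ solutions.

Suppose that the four coefficients in \eqref{eq:four} all vanish for some $w\ne0$. The solutions of $x^{q^{d-1}}=wx$ form a set $\lambda\F_{q^{d-1}}$ with $\lambda\neq0$, and all its nonzero elements lie in $X$. The pair then has type (III). Otherwise each $w$ accounts for at most $q-1$ elements of $X$. This gives $n\le2q(q-1)\le 6h$, a contradiction.
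\end{proof}

The next proposition is a one-variable counterpart of Mattarei's analysis of reducibility \cite[Section 6]{M15}.

\begin{proposition}\label{prop:irr}
If the pair is not sparse, then $P'$ is an irreducible quadratic in $k(T)[U]$.
\end{proposition}
\begin{proof}
The leading coefficient $\alpha't'$ is nonzero. Suppose that $P'$ has a root $u\in k(T)$, and put $y=\beta'+t'u$. Multiplying $P'(u)=0$ by $t'$ gives
\begin{align*}
\alpha'y^2+(s't'-\alpha'\beta'-1)y+\beta'=0.
\end{align*}
Since $\alpha',\beta'\in k^*$, both $y$ and $1/y$ are integral over $k[T,T^{-1}]$. This ring is integrally closed, so $y$ is a unit in it, that is, a monomial. Moreover,
\begin{align*}
s't'=1+\alpha'\beta'-\alpha'y-\beta'/y.
\end{align*}

Let $I=\{i\le d-2\mid a_i'\ne0\}$ and $J=\{j\le d-2\mid b_j'\ne0\}$. These sets are nonempty. By Remark~\ref{rem:exponents}, the set of pairs $(i,j)\in I\times J$ with $i\ne j$ is either empty or of the form $\{(i,j),(j,i)\}$. In the first case $I=J$ has one element, and in the second $I=J=\{i,j\}$. But the failure of b), c) and d) in Definition~\ref{def:sparse} puts $d-2$, $0$ and an intermediate index in $I\cup J$. This is a contradiction.
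\end{proof}

\begin{proposition}\label{prop:typeI}
If the pair is not sparse, $1\in X$ and $R=0$, then $A$ and $B$ are contained in $\F_{q^{d+1}}$.
\end{proposition}
\begin{proof}
Since $R=0$ and $p_2'\ne0$, the polynomials $P$ and $P'$ have a common root. By Proposition~\ref{prop:irr}, $P=\gamma P'$ with $\gamma\in k(T)$. Thus
\begin{align}
\alpha t=\gamma\alpha't',\qquad \beta s=\gamma\beta's',\qquad
st+\alpha\beta-1=\gamma(s't'+\alpha'\beta'-1).\label{eq:prop}
\end{align}
As $(\alpha,\beta)\ne(0,0)$, we get $\gamma\ne0$ and then $\alpha\beta\ne0$. In particular, $b_{d-2}'\ne0$. The first two equations give $s't=c\,st'$ with $c\in k^*$. By Remark~\ref{rem:exponents},
\begin{align}
a_i'b_j=c\,a_ib_j'\qquad (0\le i,j\le d-2,\ i\ne j).\label{eq:coeff}
\end{align}

Taking $(i,j)=(0,d-2)$ shows that $a_0'b_{d-2}\ne0$, and hence $a_1\neq 0$. Taking $j=0$ and then $j=d-2$ in \eqref{eq:coeff}, we find constants $\rho,\tilde\rho$ such that
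\begin{align*}
a_i'=\rho a_i\quad(1\le i\le d-2),\qquad a_i'=\tilde\rho a_i\quad(0\le i\le d-3).
\end{align*}
Both ranges contain $i=1$ because $d\ge4$, so $\rho=\tilde\rho$. Therefore $s'=\rho s$ and $t'=\tau t$, where $\rho\neq0$ and $\tau=\rho/c$.

It follows that $\gamma$ is constant. Since $a_1b_0\neq0$, the product $st$ is not constant, and the last equation of \eqref{eq:prop} gives $\gamma\rho\tau=1$. The first two equations now read $\alpha'=\rho\alpha$ and $\beta'=\tau\beta$. By \eqref{eq:A} and \eqref{eq:B},
\begin{align*}
x^{1/q}=\rho x^{q^d}\quad(x\in A),\qquad y^{1/q}=\tau y^{q^d}\quad(y\in B).
\end{align*}
Taking $x=y=1$ gives $\rho=\tau=1$. Raising to the $q$-th power finishes the proof.
\end{proof}

\begin{theorem}\label{thm:class}
Let $q$ be any prime power and let $d\ge4$. If
\begin{align*}
|A^{-1}\cap B|>6(q^{d-2}-1),
\end{align*}
then $(A,B)$ is standard.
\end{theorem}
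\begin{proof}
Scale so that $1\in X$. If the pair is sparse, apply Proposition~\ref{prop:sparse}. Otherwise apply Proposition~\ref{prop:typeI}, noting that $R=0$ by Proposition~\ref{prop:res}.
\end{proof}

\begin{example}
The exponent $d-2$ cannot be lowered. Take $A=\F_{q^d}$ and $\dim(A\cap B)=d-2$, so that $n=q^{d-2}-1$. This value excludes type (II). No nonzero multiple of $\F_{q^d}$ lies in $\F_{q^{d+1}}$ or contains $\F_{q^{d-1}}$, which excludes types (I) and (III).
\end{example}

\section{Subspaces of large dimension}\label{sec:large}

For $q\le5$, the threshold in Theorem~\ref{thm:class} exceeds $q^{d-1}$, and a second argument is needed. In this section $A$ and $B$ may be affine subspaces of dimension $d$. We write $A_0=A-A$ and $B_0=B-B$.

The argument composes M\"obius transformations that send many points of $A$ into $B$. This idea is used in Bourgain's incidence theorem for hyperbolas over prime fields \cite{Bo}. We then obtain a subfield by the ratio set method of sum-product theory \cite{BKT,GK}, with closure conditions like those of Li and Roche-Newton \cite{LR}.

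\begin{proposition}\label{prop:subfield}
Let $F\subset k$ be a field with $Q$ elements.
\begin{enumerate}
\item[a)] Let $u,v\in k$ and $c\in k^*$. The equation $(x+u)(y+v)=c$ has at most two solutions $(x,y)\in F^2$, unless $u,v,c\in F$.
\item[b)] If $C_1,C_2\subseteq F$ are cosets of additive subgroups, then
\begin{align*}
\Big|\,|C_1^{-1}\cap C_2|-\frac{|C_1||C_2|}{Q}\Big|\le2\sqrt Q.
\end{align*}
\end{enumerate}
\end{proposition}
\begin{proof}
a) If there are three solutions, the transformation $x\mapsto -v+c/(x+u)$ belongs to $\PGL_2(F)$. Its pole, its value at infinity and its residue then lie in $F$.

b) Expand the indicator functions of $C_1$ and $C_2$ in additive characters. This expresses $|C_1^{-1}\cap C_2|$ as the average of $Q^2/(|C_1||C_2|)$ sums $\sum_{x\in F^*}\psi(ux+v/x)$, each multiplied by a root of unity. The term $u=v=0$ equals $Q-1$. Every other term has absolute value at most $2\sqrt Q$, by Theorem~\ref{thm:kl}~a).
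\end{proof}

\begin{definition}
For $\mu\in k^*$, put
\begin{align*}
r_A(\mu)=|A_0\cap\mu A_0|-1,\qquad r_B(\mu)=|B_0\cap\mu B_0|-1,
\end{align*}
and let $E=\sum_\mu r_A(\mu)r_B(\mu)$.
\end{definition}

Thus $\sum_\mu r_A(\mu)=\sum_\mu r_B(\mu)=(N-1)^2$. The number $E$ counts the solutions of $ab=\tilde a\tilde b$ in nonzero $a,\tilde a\in A_0$ and $b,\tilde b\in B_0$.

\begin{proposition}\label{prop:energy}
If $n^3\ge25N^2$, then $E\ge n^9/(4N^6)$.
\end{proposition}
\begin{proof}
For $g\in\PGL_2(k)$, let $f(g)$ be the number of $z\in A$ with $g(z)\in B$. Put $f_0(g)=\max\{f(g)-2,0\}$. A transformation is determined by the images of three points, so
\begin{align}
\sum_g f_0(g)^3\le\sum_g f(g)(f(g)-1)(f(g)-2)\le N^6.\label{eq:third}
\end{align}
For $a\in A_0$ and $b\in B_0$ with $ab\notin\{0,-1\}$, put $c=ab+1$ and consider the partial fraction decomposition
\begin{align}
g_{a,b}(z)=\cfrac{1}{a+\cfrac{1}{b+1/z}}=\frac bc+\frac{c^{-2}}{z+a/c}.\label{eq:pf}
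\end{align}

Given $x_1,x_2,x_3\in X$, set $b=1/x_2-1/x_1$ and $a=x_3-x_2$. At least $n(n-1)(n-2)$ triples give $ab\notin\{0,-1\}$, and for them $g_{a,b}(x_1)=1/x_3\in B$. The triple is determined by $(a,b,x_1)$. Hence
\begin{align*}
\sum_{a,b}f_0(g_{a,b})\ge n(n-1)(n-2)-2N^2\ge n^3-5N^2\ge\tfrac45n^3.
\end{align*}

For each product $\lambda=ab$ that occurs, let $r(\lambda)$ be the number of its representations, and let $m(\lambda)$ be the largest value of $f_0(g_{a,b})$ among them. The $N^2$ maps
\begin{align*}
z\mapsto g_{a,b}(z+u)+v\qquad(u\in A_0,\ v\in B_0)
\end{align*}
have the same value of $f_0$. By \eqref{eq:pf}, they are distinct and all have residue $(\lambda+1)^{-2}$. Each residue comes from at most two values of $\lambda$. So \eqref{eq:third} gives $\sum_\lambda m(\lambda)^3\le2N^4$. By H\"older's inequality,
\begin{align*}
\Big(\tfrac45n^3\Big)^3\le\Big(\sum_\lambda m(\lambda)r(\lambda)\Big)^3
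\le\sum_\lambda m(\lambda)^3\sum_\lambda r(\lambda)\sum_\lambda r(\lambda)^2\le2N^6E.
\end{align*}
Since $(4/5)^3>1/2$, the proposition follows.
\end{proof}

\begin{proposition}\label{prop:field}
Let $D\ge2$ be a real number such that $4D^9<N$ and $E\ge2N^3/D$. Then there are a field $F\supseteq\F_q$ and elements $\lambda,\nu\in k^*$ such that
\begin{align*}
|F|\le4ND^4,\qquad |A_0\cap\lambda F|\ge N/D,\qquad |B_0\cap\nu F|\ge N/D.
\end{align*}
\end{proposition}
\begin{proof}
Let $\Lambda$ be the set of $\mu\in k^*$ with $r_A(\mu)r_B(\mu)\ge N^2/D^2$. It is finite and contains $\F_q^*$. Outside $\Lambda$ we have $r_Ar_B\le (N/D)(r_A+r_B)/2$, so these terms contribute at most $N^3/D$ to $E$. Therefore
\begin{align}
\sum_{\mu\in\Lambda}r_A(\mu)r_B(\mu)\ge N^3/D,\qquad |\Lambda|\ge N/D.\label{eq:popular}
\end{align}

Let $V=A_0\times B_0$. For $\mu\in k$, let $\iota(\mu)$ be the index in $V$ of the subgroup $\{v\in V\mid \mu v\in V\}$. Then
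\begin{align*}
\iota(\mu_1\pm\mu_2)\le\iota(\mu_1)\iota(\mu_2),\qquad
\iota(\mu_1\mu_2)\le\iota(\mu_1)\iota(\mu_2).
\end{align*}
For $\mu\ne0$ we have
\begin{align*}
\iota(\mu)=\iota(1/\mu)=\frac{N^2}{(r_A(\mu)+1)(r_B(\mu)+1)}.
\end{align*}
In particular, $\iota\le D^2$ on $\Lambda$. If $1\le z\le N/2$, $\mu\neq0$ and $\iota(\mu)\le z^2$, then $r_A(\mu)$ or $r_B(\mu)$ is at least $N/(2z)$. Hence
\begin{align}
|\{\mu\in k\mid\iota(\mu)\le z^2\}|\le 1+4z(N-1)^2/N\le4Nz.\label{eq:count}
\end{align}

Now put
\begin{align*}
\Omega=\Big\{\frac{\mu_1-\mu_2}{\mu_3-\mu_4}\ \Big|\ \mu_i\in\Lambda,\ \mu_3\ne\mu_4\Big\}.
\end{align*}
Then $0\in\Omega$ and $\iota\le D^8$ on $\Omega$. Let $\xi$ belong to $\Omega+1$ or to $\Lambda\Omega$. We have $\iota(\xi)\le D^{10}$, so $\iota\le D^{14}$ on $\Lambda+\xi\Lambda$. By \eqref{eq:count},
\begin{align*}
|\Lambda+\xi\Lambda|\le4ND^7<N^2/D^2\le|\Lambda|^2.
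\end{align*}
Thus two different pairs in $\Lambda^2$ give the same sum, which implies $\xi\in\Omega$.

As $\Omega$ is finite, we conclude that $\Omega+1=\Omega$ and that $\gamma\Omega=\Omega$ for every $\gamma$ in the multiplicative group $\Gamma$ generated by $\Lambda$. It follows that $\Omega+\gamma=\gamma(\Omega+1)=\Omega$. So $\Omega$ contains the set $F$ of all sums of elements of $\Gamma$. This set is a finite subring of $k$, hence a field, and it contains $\Lambda$. By \eqref{eq:count}, $|F|\le4ND^4$.

Finally, \eqref{eq:popular} and $r_B\le N$ give $\sum_{\mu\in F^*}r_A(\mu)\ge N^2/D$. This sum counts the pairs of nonzero elements of $A_0$ whose ratio lies in $F$. Hence $|A_0\cap\lambda F|\ge N/D$ for some nonzero $\lambda\in A_0$. The same argument applies to $B_0$.
\end{proof}

\begin{theorem}\label{thm:structure}
Let $q$ be any prime power, and let $A$ and $B$ be affine $\F_q$-subspaces with $N$ elements each. Suppose that $n(A,B)\ge2N^{80/81}$. Then, after scaling the pair, there is a finite field $F\supseteq\F_q$ such that
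\begin{align*}
\Big|\,n(A,B)-\frac{|A\cap F|\,|B\cap F|}{|F|}\Big|\le N^{3/4}.
\end{align*}
\end{theorem}
\begin{proof}
Since $n\le N$, the hypothesis forces $N\ge2^{81}$, and hence $n^3\ge25N^2$. Put $D=8(N/n)^9$, so that $8\le D\le N^{1/9}/64$. Proposition~\ref{prop:energy} gives $E\ge2N^3/D$. Take $F,\lambda,\nu$ from Proposition~\ref{prop:field}, and scale the pair so that $\lambda=1$, changing $\nu$ accordingly.

Then $A$ meets at most $D$ additive cosets $u+F$, and $B$ meets at most $D$ additive cosets $\nu(v+F)$. For each pair of cosets we must count solutions of
\begin{align*}
(x+u)(y+v)=1/\nu\qquad(x,y\in F).
\end{align*}
By Proposition~\ref{prop:subfield}~a), there are at most two unless both cosets are $F$ itself. Since $n>2D^2$, this exceptional pair of cosets does occur. We estimate its contribution by applying Proposition~\ref{prop:subfield}~b) to $A\cap F$ and $B\cap F$. The total error is at most
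\begin{align*}
2D^2+2\sqrt{|F|}\le6D^2\sqrt N\le N^{3/4}.
\end{align*}
\end{proof}

\begin{corollary}\label{cor:large}
Let $A$ and $B$ be linear subspaces of dimension $d\ge200$. If $n(A,B)>\frac32q^{d-2}$, then the pair is standard.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:structure} applies, because $q^{d/81-2}\ge2^{38/81}>4/3$. Let $a$, $b$, $e$ be the dimensions of $A\cap F$, $B\cap F$, $F$. Since $N^{3/4}<\frac12q^{d-2}$, we obtain $q^{a+b-e}>q^{d-2}$. Thus
\begin{align*}
a+b-e\ge d-1,\qquad a,b\le\min\{d,e\}.
\end{align*}
These inequalities force $e\in\{d+1,d,d-1\}$, and the three values give types (I), (II), (III), respectively.
\end{proof}

\section{Formulas for the maximum}

We return to linear subspaces of dimension $d\ge4$. In this section $Q=q^{d+1}$, Kloosterman sums are taken over $\F_Q$, and $\Tr$ is the trace from $\F_Q$ to $\F_q$. For $a\in\F_Q$, put
\begin{align*}
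S(a)=\sum_{c\in\F_q^*}\Kl(ca),\qquad H_a=\{x\in\F_Q\mid\Tr(ax)=0\}.
\end{align*}
Every pair of type (I) is equivalent to $(H_1,H_a)$ for some $a\ne0$.

\begin{proposition}\label{prop:counts}
The standard pairs satisfy the following.
\begin{enumerate}
\item[a)] For $a\ne0$,
\begin{align*}
n(H_1,H_a)=q^{d-1}+\frac{(q-1)S(a)-(2q-1)}{q^2}<q^{d-1}+2(q-1)^2q^{(d-3)/2}.
\end{align*}
\item[b)] For some $a\ne0$,
\begin{align*}
n(H_1,H_a)>q^{d-1}-1+\tfrac12(q-1)q^{(d-3)/2}.
\end{align*}
\item[c)] A proper pair of type \textup{(II)} has $n=q^{d-1}-1$. A pair of type \textup{(III)} has $n\le q^{d-1}-1+2(q-1)^2$.
\end{enumerate}
\end{proposition}
\begin{proof}
a) By orthogonality of characters,
\begin{align*}
q^2n(H_1,H_a)=\sum_{u,v\in\F_q}\sum_{x\in\F_Q^*}\psi(ux+va/x)=(Q-1)-2(q-1)+(q-1)S(a).
\end{align*}
The inequality follows because $|S(a)|\le W:=2(q-1)\sqrt Q$.

b) Orthogonality also gives $\sum_{a\in\F_Q}\Kl(a)=0$ and, for $c\neq0$,
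\begin{align*}
\sum_{a\in\F_Q}\Kl(a)\Kl(ca)=Q\sum_{x\in\F_Q^*}\psi((1-c)x).
\end{align*}
Hence $\sum_aS(a)=0$ and $\sum_aS(a)^2=(q-1)Q(Q-q+1)$. Let $S^*$ be the largest value of $S$. Expanding $\sum_a(S^*-S(a))(S(a)+W)\ge0$, we get
\begin{align*}
S^*\ge\frac{Q-q+1}{2\sqrt Q}>\frac{\sqrt Q}{2}-(q-1).
\end{align*}
This maximum is positive, while $S(0)=1-q$, so it is attained at some $a\ne0$. Now substitute in a).

c) For type (II), $n=|B\cap\F_{q^d}|-1$. For type (III), the field $F=\F_{q^{d-1}}$ contributes $q^{d-1}-1$ elements to $X$. For every other $x\in X$, both $x$ and $1/x$ lie outside $F$. There are $(q-1)^2$ pairs of nontrivial cosets of $F$ in $A$ and $B$, and each contributes at most two elements by Proposition~\ref{prop:subfield}~a).
\end{proof}

\begin{remark}\label{rem:85}
The function $2(q-1)^2q^{-5/2}$ is largest at $q=5$, where it is less than $3/5$. So every pair of type (I), and every proper standard pair, has $n<\frac85q^{d-1}<2q^{d-1}-2$. In particular, all pairs of type (I) are proper.
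\end{remark}

\begin{theorem}\label{thm:max}
Let $d\ge4$, and suppose that $q\ge7$ or $d\ge200$. Then every proper pair attaining $M(q,d)$ is standard of type \textup{(I)} or \textup{(III)}, and
\begin{align*}
\tfrac12(q-1)q^{(d-3)/2}-1<M(q,d)-q^{d-1}<2(q-1)^2q^{(d-3)/2}.
\end{align*}
If moreover $d\ge7$, then
\begin{align*}
M(q,d)=q^{d-1}-\frac{2q-1}{q^2}+\frac{q-1}{q^2}\max_{a\in\F_Q^*}S(a),
\end{align*}
and the extremal pairs are exactly those equivalent to $(H_1,H_a)$ with $S(a)$ maximal.
\end{theorem}
\begin{proof}
The lower bound follows from Proposition~\ref{prop:counts}~b) and Remark~\ref{rem:85}. Thus an extremal pair has $n\ge q^{d-1}$. It is standard, by Theorem~\ref{thm:class} if $q\ge7$ and by Corollary~\ref{cor:large} if $d\ge200$. Parts a) and c) of Proposition~\ref{prop:counts} exclude type (II) and give the upper bound.

If $d\ge7$, then $q^{(d-3)/2}\ge q^2\ge4(q-1)$. Parts b) and c) now exclude type (III), and part a) gives the formula.
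\end{proof}

For $q=2$ the maximum can be evaluated.

\begin{corollary}\label{cor:q2}
For $d\ge200$,
\begin{align*}
M(2,d)=2^{d-1}+\Big\lfloor 2^{(d-1)/2}-\tfrac34\Big\rfloor.
\end{align*}
\end{corollary}
\begin{proof}
Here $n(H_1,H_a)=2^{d-1}+(\Kl(a)-3)/4$. By Theorem~\ref{thm:kl}~b), the largest value of $(\Kl(a)-3)/4$ is $\lfloor(2\sqrt Q-3)/4\rfloor$.
\end{proof}

The last corollary removes the condition on $q$ from the second assertion of Theorem~\ref{thm:ma}.

\begin{corollary}\label{cor:strict}
For every $q$ and every $d\ge4$, we have $M(q,d)<2q^{d-1}-2$.
\end{corollary}
\begin{proof}
If $q\ge3$, then $6(q^{d-2}-1)\le2q^{d-1}-6$. The claim follows from Theorem~\ref{thm:class} and Remark~\ref{rem:85}.

Let $q=2$ and suppose that $n=2^d-2$. Then $X=A\setminus\{0,u\}$ and $X^{-1}=B\setminus\{0,v\}$, with $u,v\ne0$. Comparing roots gives, for some $c\in k^*$,
\begin{align*}
(1-vT)\sum_{i=0}^d a_iT^{2^i-1}=c\,(T-u)\sum_{i=0}^d b_iT^{2^d-2^i}.
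\end{align*}
The right side has no term of degree in $[2,2^{d-1}-1]$. The coefficients of $T^2$ and of $T^{2^i-1}$ for $2\le i\le d-1$ therefore give $a_1=\dots=a_{d-1}=0$. So $A=\lambda\F_{2^d}$ for some $\lambda$, and $n+1=|B\cap\lambda^{-1}\F_{2^d}|$ is a power of $2$. This is a contradiction.
\end{proof}

\begin{remark}\label{rem:left}
Theorem~\ref{thm:max} does not cover the finitely many cases with $q\le5$ and $4\le d<200$. For them, Theorem~\ref{thm:class} and Corollary~\ref{cor:strict} hold, but we do not determine the maximum. For $q\ge7$ and $d\in\{4,5,6\}$, the bounds of Theorem~\ref{thm:max} hold, but we do not decide between types (I) and (III).
\end{remark}

\end{document}
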